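\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\cp}{cap}

\begin{document}

\title[Optimal windows]{Optimal Dirichlet Windows for the Neumann Laplace Operator: Regularity, Location and Connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the subsets of prescribed area of the boundary of a compact weighted Riemannian manifold on which a Dirichlet condition gives the smallest principal eigenvalue, the rest of the boundary being reflecting. Burchard and Denzler expected such optimal windows, in a convex domain, to be regular, to be connected, and to lie where the mean curvature is large. We prove regularity for every area and without convexity: the rim of an optimal window is $C^{1,\alpha}$ outside a closed set of dimension at most $n-4$, which is empty for $n\le3$. For $n\ge3$ we show that small optimal windows are nearly round discs, we locate them, and we find the minimal eigenvalue to second order. In the unweighted case they concentrate at the maxima of the mean curvature. Finally, we disprove connectedness: there is a strictly convex planar domain with analytic boundary in which all optimal windows of a certain length are disconnected.
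\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An opening in the wall of an insulated cavity lets heat, or a diffusing particle, leak out at an exponential rate. The rate depends on the size of the opening, on its shape and on its position. Asymptotic formulas describe this dependence once a shape and a position have been chosen. They lead to the extremal question: which opening of a given area leaks most slowly?

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\ge2$ with smooth non-empty boundary. Let $\phi\in C^\infty(M)$ and $d\mu_\phi=e^\phi d\mu_g$. For a measurable \emph{window} $\Gamma\subset\partial M$, let $\lambda(\Gamma)$ be the lowest eigenvalue of
\begin{equation}\label{evp}
-\Delta_gu-g(\nabla_g\phi,\nabla_gu)=\lambda u,\qquad u|_\Gamma=0,\qquad \partial_\nu u|_{\partial M\setminus\Gamma}=0,
\end{equation}
where $\nu$ is the outward normal. We write $|\Gamma|$ for the Riemannian area and set
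\[
\lambda_*(m)=\min\{\lambda(\Gamma):|\Gamma|=m\},\qquad 0<m<|\partial M|.
\]
A minimizer is called an \emph{optimal window}. In the narrow escape problem, $1/\lambda(\Gamma)$ is the mean exit time from the quasi-stationary distribution. Optimal windows are thus the exits that take longest to find.

\subsection{Previous results}
For a prescribed family of shrinking windows, the eigenvalues of \eqref{evp} have been studied by layer potentials \cite{AKKL} and by capacities \cite{FNO}. In dimension three, the mean curvature enters the escape time at second order \cite{SSH,NTT}. Nursultanov, Trad, J.~Tzou and L.~Tzou \cite{NTTT} obtained three terms of the eigenvalue expansion for geodesic ellipses on weighted three-manifolds. Their formula displays the effects of shape, curvature and potential, and it is our starting point. In arbitrary dimension, the leading term for holes cut out by balls is found in \cite{CLNSV}.

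The extremal problem goes back to Denzler \cite{D98,D99} and to Cox and Uhlig \cite{CU}. Denzler proved that optimal windows exist as measurable sets, and that they are spherical caps when $M$ is a ball. Burchard and Denzler \cite{BD} studied the square and constructed a star-shaped domain with disconnected optimal windows. They expressed the expectation that in a \emph{convex} domain an optimal window is connected, has some regularity, and lies in a region of large mean curvature. To our knowledge these three questions have remained open. The expansions above do not decide them, because a competitor may be an arbitrary measurable set scattered over the whole boundary. For a related problem with an indefinite weight in the interior, concentration at points of maximal mean curvature was proved in \cite{FMPV}.

\subsection{Main results}
We begin with regularity, which holds for every area.

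\begin{theorem}\label{thmA}
Let $n\ge2$, let $\Gamma$ be an optimal window and let $u$ be its principal eigenfunction. Then $u\in C^{0,1/2}(M)$, and $\Gamma$ agrees up to a null set with the closed set $Z=\{u=0\}\cap\partial M$. Outside a closed set of Hausdorff dimension at most $n-4$, which is empty if $n\le3$, the boundary of $Z$ in $\partial M$ is a $C^{1,\alpha}$ hypersurface, for some $\alpha>0$, with $Z$ on one side of it.
\end{theorem}

Thus for $n=2$ an optimal window consists of finitely many arcs and boundary circles. For $n=3$ it is bounded by finitely many disjoint $C^{1,\alpha}$ Jordan curves.

Next let $n\ge3$. Let $H$ be the average of the principal curvatures of $\partial M$, positive for a Euclidean ball, and put
\[
\HH=(n-2)H+\partial_\nu\phi,\qquad \phi_0=\min_{\partial M}\phi,\qquad \HH_0=\max\{\HH(p):p\in\partial M,\ \phi(p)=\phi_0\}.
\]
Let $\mathcal M$ be the set of boundary points where $\phi=\phi_0$ and $\HH=\HH_0$. Let $\D$ be the closed unit ball of $\R^{n-1}$. We set $\omega_\eps=\eps\log(1/\eps)$ if $n=3$, and $\omega_\eps=\eps$ if $n\ge4$.

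\begin{theorem}\label{thmB}
Let $n\ge3$. There is $\alpha>0$ such that, for small $\eps$, every optimal window of area $|\D|\eps^{n-1}$ agrees up to a null set with a disc
\[
\{\exp_{p}(\eps r\theta):\ \theta\in T_p\partial M,\ |\theta|=1,\ 0\le r\le1+\psi(\theta)\},
\]
where $\exp$ is the exponential map of $\partial M$. As $\eps\to0$, we have $\|\psi\|_{C^{1,\alpha}}\to0$ and $\dist(p,\mathcal M)\to0$, uniformly over the optimal windows. Moreover,
\begin{equation}\label{main}
\lambda_*(|\D|\eps^{n-1})=\frac{e^{\phi_0}\eps^{n-2}}{\mu_\phi(M)}\bigl(c_n-b_n\HH_0\,\omega_\eps+o(\omega_\eps)\bigr).
\end{equation}
The constants $c_n,b_n>0$ are given in \eqref{constants}; in particular $c_3=4$ and $b_3=4/\pi$.
\end{theorem}

For $n=3$ and $\phi=0$ this is a sharp isoperimetric inequality for narrow escape: \emph{every} measurable window of area $\pi\eps^2$ satisfies
\[
\mathrm{vol}(M)\,\lambda(\Gamma)\ge4\eps-\frac4\pi\Bigl(\max_{\partial M}H+o(1)\Bigr)\eps^2\log\frac1\eps .
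\]
The coefficient of $H$ agrees with the one for geodesic discs in \cite{SSH} and \cite[Theorem 1.3]{NTTT}. We obtain $H+\partial_\nu\phi$ where \cite{NTTT} has $H-\partial_\nu\phi$; our computation does not use that paper.

Small optimal windows are therefore connected when $n\ge3$, with or without convexity. Convexity itself does not give connectedness.

\begin{theorem}\label{thmC}
Let $\phi=0$. There are a bounded convex domain $\Omega\subset\R^2$ and a union $\Gamma$ of two disjoint closed boundary arcs such that $\lambda(\Gamma)<\lambda(I)$ for every boundary arc $I$ with $|I|=|\Gamma|$. Hence no optimal window of this length is connected, even after modification on a null set. The domain can be taken to be a pentagon, or to have real-analytic boundary of positive curvature.
\end{theorem}

We do not decide whether convex counterexamples exist in $\R^n$ for $n\ge3$.

\subsection{Outline of the paper}
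Section \ref{prelim} fixes the notation. In Section \ref{fb} we prove Theorem \ref{thmA} by reducing it to the thin one-phase problem of Caffarelli, Roquejoffre and Sire \cite{CRS}. The regularity theory that we quote for this problem is due to De Silva, Roquejoffre and Savin \cite{DR,DS15,DS20}. In Section \ref{small} we make the reduction uniform as the area shrinks and prove Theorem \ref{thmB}. Section \ref{convex}, which can be read independently, contains the proof of Theorem \ref{thmC}.

\section{Preliminaries}\label{prelim}

Points of $\R^n$ are written $X=(x,t)$ with $x\in\R^{n-1}$, and we identify $x$ with $(x,0)$. For a ball $B_r(x)$, we denote by $B_r^+(x)$ and $B'_r(x)$ its intersections with $\{t>0\}$ and $\{t=0\}$.

In boundary normal coordinates at $p\in\partial M$, the variable $x$ is a geodesic coordinate on $\partial M$, and $t$ is the distance to $\partial M$. Then $g=dt^2+h_t$ with $h_t=\mathrm{Id}-2t\,\II_p+O(|X|^2)$, where $\II$ is the second fundamental form. The weighted Dirichlet integral becomes $\int A\nabla v\cdot\nabla v\,dX$ with $A=e^\phi\sqrt{\det g}\,g^{-1}$. This matrix has no mixed $x$--$t$ entries, and
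\begin{equation}\label{Aexp}
\begin{gathered}
A=e^{\phi(p)}\bigl(\mathrm{Id}+A_1+O(|X|^2)\bigr),\\
A_1\xi\cdot\xi=\bigl(\nabla_x\phi(p)\cdot x-t\,\partial_\nu\phi(p)-(n-1)H(p)\,t\bigr)|\xi|^2+2t\,\II_p(\xi',\xi'),
\end{gathered}
\end{equation}
where $\xi'$ is the tangential part of $\xi$.

\subsection{Formulation of the problem}
For $v\in H^1(M)$ let $Z(v)\subset\partial M$ be the zero set of its trace. Let $H^1_\Gamma$ consist of the functions whose trace vanishes almost everywhere on $\Gamma$. By definition,
\[
\lambda(\Gamma)=\min_{0\ne v\in H^1_\Gamma}\frac{a(v,v)}{\int_Mv^2d\mu_\phi},\qquad a(v,z)=\int_Mg(\nabla v,\nabla z)\,d\mu_\phi .
\]
Thus $\lambda_*(m)$ is the minimum of this quotient under the constraint $|Z(v)|\ge m$. It is attained because the trace map into $L^2$ is compact, and it is non-decreasing in $m$.

We take the eigenfunction $u$ non-negative. It is positive in the interior, and $u\ge c\dist(\cdot,\partial M)$ by Hopf's lemma. Moser's iteration, whose test functions lie in $H^1_\Gamma$, bounds $u$ locally by its $L^2$ norm, up to the boundary and independently of $\Gamma$.

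If $\Gamma$ is optimal, then $\Gamma=Z(u)$ up to a null set. Otherwise $|Z(u)|>m$, and every perturbation of $u$ with small support is admissible. Then $u$ is a non-negative Neumann eigenfunction, hence a non-zero constant, which is impossible.

\subsection{The flat disc}
Let $n\ge3$, $2^*=2n/(n-2)$ and $\gamma=(n-2)/(n-1)$. Let $\dot H^1$ be the space of $f\in L^{2^*}(\R^n_+)$ with $\nabla f\in L^2$. For compact $E\subset\R^{n-1}$, let $V_E$ minimize $\int|\nabla f|^2$ among the $f\in\dot H^1$ equal to $1$ almost everywhere on $E$. We call the minimum $\Cp(E)$. The function $V=V_\D$ is classical:
\[
V=\frac{\int_s^\infty(1+\sigma^2)^{-(n-1)/2}d\sigma}{\int_0^\infty(1+\sigma^2)^{-(n-1)/2}d\sigma},\qquad\text{where}\quad\frac{|x|^2}{1+s^2}+\frac{t^2}{s^2}=1,\quad s>0.
\]
We define
\begin{equation}\label{constants}
c_n=\Cp(\D),\qquad b_3=\frac4\pi,\qquad b_n=\int_{\R^n_+}t|\nabla V|^2dX\quad(n\ge4).
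\end{equation}
For a unit vector $e\in\R^{n-1}$ let $U_e(X)=\mathrm{Re}\sqrt{x\cdot e+i|t|}$. The formula for $V$ shows that, for a constant $c>0$ and locally uniformly in $X$,
\begin{equation}\label{rim}
r^{-1/2}\bigl(1-V(e+rX)\bigr)\to c\,U_e(X)\qquad(r\to0).
\end{equation}

\begin{lemma}\label{iso}
If $f\in\dot H^1$ equals $1$ on a subset of $\R^{n-1}$ of measure at least $\theta|\D|$, then $\int|\nabla f|^2\ge c_n\theta^\gamma$. If $\theta=1$ and equality holds, then $f$ is a translate of $V$.
\end{lemma}

\begin{proof}
The integral is at least the squared $\dot H^{1/2}$ seminorm of the trace, with equality only for harmonic $f$. Symmetric decreasing rearrangement does not increase this seminorm. It decreases it strictly unless the trace is a multiple of a translate of a symmetric decreasing function \cite[Theorem A.1]{FS}. The rearranged trace is at least $1$ on $\theta^{1/(n-1)}\D$. The claims follow by truncation, scaling and the uniqueness of $V$.
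\end{proof}

\section{The free boundary of an optimal window}\label{fb}

Let $\Gamma$ be optimal, with area $m$, eigenvalue $\lambda$ and eigenfunction $u$. If $\Gamma$ is a union of components of $\partial M$ up to a null set, then Theorem \ref{thmA} is classical. We exclude this case.

\subsection{Removing the area constraint}
Put $\Q(v)=a(v,v)-\lambda\int v^2d\mu_\phi$. Then $\Q(u)=0$, and $\Q(v)\ge0$ whenever $|Z(v)|\ge m$. Let $Y$ be a smooth vector field tangent to $\partial M$, with flow $\Phi_s$. By a change of variables, $\Q(u\circ\Phi_{-s})$ and $|\Phi_s(\Gamma)|$ are smooth in $s$. We denote their derivatives at $0$ by $\Q'(Y)$ and $m'(Y)=\int_\Gamma\mathrm{div}_{\partial M}Y$.

A closed connected manifold remains connected when a point is removed. Hence the support of the distribution $\nabla1_\Gamma$ has at least two points, and there are fields $Y_1,Y_2$ with disjoint supports and $m'(Y_i)=1$. Since $m'(Y)>0$ implies $\Q'(Y)\ge0$, there is $\Lambda\ge0$ such that
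\begin{equation}\label{mult}
\Q'(Y)=\Lambda\,m'(Y)\qquad\text{for all }Y.
\end{equation}

We now use a standard volume-fixing variation. Let $v=u$ outside a small boundary half-ball, and put $s=m-|Z(v)|$. The half-ball misses the support of one of the $Y_i$. Transporting $v$ along this field for a time $s+O(s^2)$ restores the area $m$. Therefore
\begin{equation}\label{pen}
\Q(v)+\Lambda s+Cs^2\ge0 .
\end{equation}
The constant $C$ and the admissible radius are controlled by the fields $Y_i$, by the coefficients and by the $H^1$ norm of $u$ on the supports of the $Y_i$.

\begin{lemma}
The multiplier $\Lambda$ is positive.
\end{lemma}

\begin{proof}
Suppose that $\Lambda=0$, and use coordinates centred at any $x\in\partial M$. For small $r$, let $v$ minimize $\Q$ among the functions equal to $u$ outside $B_r^+$. Then $v\ge0$, and testing the equations of $u$ and $v$ with $(u-v)_+$ gives $v\ge u$. By reflection and Harnack's inequality, $v>0$ on $B_r'$ and $v\ge cS(r)$ on $B'_{r/2}$, where $S(r)=\sup_{B^+_{r/2}}u$. The trace inequality and \eqref{pen} give
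\[
c\,r^{-1}S(r)^2|\Gamma\cap B'_{r/2}|\le\Q(u-v)=-\Q(v)\le C|\Gamma\cap B_r'|^2 .
\]
With $\theta(r)=|\Gamma\cap B_r'|/r$, this reads
\begin{equation}\label{theta}
\theta(r/2)\le C\bigl(r/S(r)\bigr)^2\theta(r)^2 .
\end{equation}
We know that $S(r)\ge cr$. So if $\theta(r)$ is below a fixed threshold for one small $r$, then $\theta(2^{-j}r)$ decays doubly exponentially, and $x$ is not a density point of $\Gamma$. For $n\ge3$ this applies to every $x$, since $\theta(r)\le Cr^{n-2}$. This contradicts $m>0$.

Let $n=2$, and let $O$ be the largest open subset of $\partial M$ in which $\Gamma$ is null. Being below the threshold is an open condition on $x$, so $O$ contains every point where $\Gamma$ has density zero. Hence some component of $O$ is an interval. Let $x\notin O$ be one of its endpoints, and take polar coordinates $(r,\vartheta)$ at $x$ in which the interval is $\vartheta=0$. The function
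\[
z=r^{3/4}\bigl(\cos(3\vartheta/4)+2^{-1/2}\bigr)
\]
vanishes for $\vartheta=\pi$ and satisfies the Neumann condition for $\vartheta=0$. Also $\Delta z=cr^{-5/4}$ with $c>0$, so $\mathrm{div}(A\nabla z)\ge0$ in a small half-disc. On its curved side $u\ge cz$, by Hopf's lemma. The comparison principle gives $S(r)\ge cr^{3/4}$. Since $\theta$ is bounded, \eqref{theta} shows that $\theta(r)\to0$. Thus $x\in O$, a contradiction.
\end{proof}

We summarize what we know in a rescaled chart. Let $\mathcal A(K)$ be the class of functions $u\ge0$ on $B_1^+$ with $\|u\|_{L^\infty}+\|u\|_{H^1}\le K$ for which there are coefficients $A$, $q$, $f$ with the following properties.
\begin{itemize}
\item Their $C^2$ norms are at most $K$, and $A\ge K^{-1}$, $q\ge K^{-1}$, $f\ge0$. The symmetric matrix $A$ has no mixed $x$--$t$ entries.
\item $\int A\nabla u\cdot\nabla z=\int fuz$ for all $z\in H^1(B_1^+)$ that vanish on $\partial B_1$ and almost everywhere on $Z(u)$.
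\item If $B_r(x)\subset B_1$, and $v\ge0$ equals $u$ outside $B^+_r(x)$, then
\begin{equation}\label{almost}
J(u)\le J(v)+Kr^n,\qquad J(v)=\int_{B_r^+(x)}A\nabla v\cdot\nabla v+\int_{B'_r(x)\cap\{v>0\}}q .
\end{equation}
\end{itemize}
Near each boundary point the eigenfunction belongs to such a class, with $q$ proportional to $\Lambda$ times the area element. Indeed, \eqref{almost} follows from \eqref{pen}, because $s^2\le Cr^{2n-2}\le Cr^n$ and $\lambda\int_{B_r^+}u^2\le Cr^n$.

If $n=2$, we add a tangential variable on which nothing depends. Integrating \eqref{almost} over slices gives a member of a class in dimension three. So we may assume $n\ge3$ in the rest of this section.

\subsection{The thin one-phase problem}
Functions are extended evenly in $t$. Let $F(w)$ be the boundary of $Z(w)$ in $\R^{n-1}$, and let
\[
\E(w;B_r)=\int_{B_r}|\nabla w|^2+\frac\pi2\,|\{w>0\}\cap B_r'| .
\]
We call $w$ \emph{$\delta$-flat} if $U_e(X-\delta e)\le w(X)\le U_e(X+\delta e)$ in $B_1$ for some $e$. We use two known results about even functions $w\ge0$.

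\smallskip
\noindent\textbf{(F1)} \cite[Theorem 1.1 and Section 3]{DS15}. Let $w$ be a local minimizer of $\E$. Then $F(w)$ is a $C^2$ hypersurface outside a closed set $\Sigma(w)$ of dimension at most $n-4$, which is empty for $n=3$. At $x\in F(w)\setminus\Sigma(w)$, the functions $r^{-1/2}w(x+rX)$ converge to some $U_e$. By non-degeneracy, there is $c_0>0$ such that $w\le c_0$ in $B_1$ implies $w=0$ on $B'_{1/2}$.

\smallskip
\noindent\textbf{(F2)} \cite[Lemma 3.2]{DS20}. Let $0\in F(w)$, and suppose that in $B_1$:
\begin{enumerate}
\item[(H1)] $\|w\|_{C^{0,1/2}}\le C_0$;
\item[(H2)] $\E(w;B_1)\le\E(v;B_1)+\sigma$ whenever $v=w$ on $\partial B_1$;
\item[(H3)] $[w]_{C^{1,1/2}(B^+_{\rho/2}(x))}\le C_0/\rho$ whenever $B'_\rho(x)\subset Z(w)$;
\item[(H4)] $w\ge C_0^{-1}\dist(\cdot,Z(w))\dist(\cdot,F(w))^{-1/2}$.
\end{enumerate}
There are $\eta,\delta_0\in(0,1)$ and $N\ge2$, depending on $n$ and $C_0$, with the following property. If $w$ is $\delta$-flat, $\delta\le\delta_0$ and $\sigma\le\delta^N$, then $\eta^{-1/2}w(\eta X)$ is $\eta^{1/2}\delta$-flat.

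\subsection{Variable coefficients}
We freeze the coefficients by a linear map that depends on the point, as is done for the classical Bernoulli problem in \cite{DEST}. For $u\in\mathcal A(K)$ and $x\in B'_{1/2}$ set
\[
u_{x,r}(X)=\frac{u(x+rA(x)^{1/2}X)}{k(x)\sqrt r},\qquad k(x)^2=\frac{4q(x)}{\pi\sqrt{A_{tt}(x)}} .
\]
This substitution turns $J$, frozen at $x$, into a multiple of $\E$.

\begin{proposition}\label{reg}
There are $C,r_0,\tau,\alpha>0$, depending only on $n$ and $K$, such that the following holds for $u\in\mathcal A(K)$, $x\in B'_{1/2}$ and $r\le r_0$.
\begin{enumerate}
\item[(i)] $\|u\|_{C^{0,1/2}(B_{3/4})}\le C$.
\item[(ii)] Any sequence $w_j=(u_j)_{x_j,r_j}$, with $u_j\in\mathcal A(K)$, $r_j\to0$ and $w_j(0)$ bounded, has a subsequence converging locally uniformly to a local minimizer of $\E$ in $\R^n$.
\item[(iii)] If $u(x)>0$ or $x\in F(u)$, then $\sup_{B_1}u_{x,r}\ge c_0$.
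\item[(iv)] If $x\in F(u)$ and $|u_{x,r}-U_e|\le\tau$ in $B_4$ for some $e$, then $Z(u)\cap B'_{r/C}(x)$ is the subgraph of a $C^{1,\alpha}$ function, whose norm is bounded in terms of $n$, $K$ and $r$.
\item[(v)] Let $\Sigma(u)$ be the set of points of $F(u)\cap B'_{1/2}$ near which $Z(u)$ is not a $C^{1,\alpha}$ subgraph. It has dimension at most $n-4$, and it is empty if $n=3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The reflected matrix $A$ is Lipschitz. Let $v$ solve $\mathrm{div}(A\nabla v)=0$ in a ball $B_r$ centred on $\{t=0\}$, with boundary values $u$. By \eqref{almost}, $\int|\nabla(u-v)|^2\le Cr^{n-1}$. The interior gradient bound for $v$ then gives
\[
\int_{B_\rho}|\nabla u|^2\le C(\rho/r)^n\int_{B_r}|\nabla u|^2+Cr^{n-1},\qquad\rho<r.
\]
By the usual iteration, $\int_{B_r}|\nabla u|^2\le Cr^{n-1}$ for centres in $B'_{7/8}$. Interior estimates in $\{t>0\}$ give $|\nabla u|\le C|t|^{-1/2}$, and (i) follows.

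It also follows that $u_{x,r}$ has bounded energy and bounded H\"older seminorm in each fixed ball $B_R$. Its coefficients differ from the frozen ones by $O(r)$. Hence, for small $r$,
\begin{equation}\label{sigma}
\E(u_{x,r};B_R)\le\E(v;B_R)+C_Rr\qquad\text{if $v=u_{x,r}$ on $\partial B_R$}.
\end{equation}
To pass from even non-negative $v$ to general $v$, take the positive part and average the inequalities for the even reflections of its two halves.

(ii) A subsequence converges to some $w$, locally uniformly and weakly in $H^1_{loc}$, and $w$ is harmonic in $\{w>0\}$. Let $\chi$ be a cutoff function. Testing the equation of $w_j$ with $\chi^2w_j$, and that of $w$ with $\chi^2(w-s)_+$, $s\downarrow0$, we get
\[
\lim\int\chi^2|\nabla w_j|^2=-2\int\chi w\nabla w\cdot\nabla\chi=\int\chi^2|\nabla w|^2 .
\]
So the convergence is strong. Let $v=w$ outside a compact subset of $B_R$, and let $\chi\in C_c^\infty(B_R)$ equal $1$ on that subset. Use $\chi v+(1-\chi)w_j$ in \eqref{sigma}. By Fatou's lemma, $\E(w;B_R)\le\E(v;B_R)+\frac\pi2|\{\chi\ne1\}\cap B_R'|$. The last term can be made arbitrarily small.

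(iii) By (F1), a minimizer bounded by $c_0$ in $B_1$ is at most $Cc_0|t|$ in $B_{1/4}$. It is therefore at most $\frac12c_0\sqrt\theta$ in $B_\theta$, for a small dimensional constant $\theta$. By (ii), if $r\le r_0$, then $\sup_{B_1}u_{x,r}\le c_0$ implies $\sup_{B_1}u_{x,\theta r}\le c_0$. Iterating, we find $u(x)=0$. This proves (iii) where $u(x)>0$, and on $F(u)$ by continuity.

(iv) We first check that $u_{y,r}$ satisfies (H1)--(H4) with $\sigma=Cr$, for all $y\in F(u)$ near $x$ and all small $r$. We have proved (H1) and (H2), and (H3) is the boundary Schauder estimate.

For (H4), let $X$ be at distance $\rho$ from $F(u)$. By (iii) and (i), there is a point within distance $C\rho$ of $X$ at which $t\ge c\rho$ and $u\ge c\sqrt\rho$. By Harnack's inequality, $u\ge c\sqrt\rho$ in $B_{2\rho}(X)\cap\{t\ge\rho/100\}$. Suppose that $X$ lies below this height. The disc of radius $\rho/2$ around its projection lies either in $Z(u)$ or in $\{u>0\}$. Hopf's lemma in the first case, and Harnack's inequality for the reflected equation in the second, give (H4).

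Next we show that $u_{y,r}$ is $\delta_0$-flat for $y\in F(u)\cap B'_{r/C}(x)$, if $\tau$ and $r_0$ are small. Consider a sequence $w_j$ of such functions along which $\tau,r\to0$; we may assume that the directions converge to $e$. By (iii), $w_j\to U_e$ uniformly in $B_3$, and $F(w_j)$ converges there to $P=\{t=0,\ x\cdot e=0\}$. Again by (iii), $w_j$ eventually vanishes on any compact subset of $\{t=0,\ x\cdot e<0\}\cap B_3$. Near such a set it converges in $C^1$ up to $\{t=0\}$.

The function $U_e(X+se)$ increases strictly with $s$ where it is positive, and so does its $t$-derivative on its zero set. Hence the two flatness inequalities eventually hold outside the $\rho$-neighbourhood of $P$, for any fixed $\rho>0$. Inside this neighbourhood, with $\rho\ll\delta_0$, the upper inequality is clear. The lower one holds because $w_j\ge c|t|\rho^{-1/2}$ by (H4), whereas $U_e(X-\delta_0e)\le C|t|\delta_0^{-1/2}$.

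Take $\alpha=1/N$ and $Cr_0\le\delta_0^N$. By (F2) and induction, $u_{y,\eta^jr}$ is $\delta_0\eta^{j\alpha}$-flat for every $j$. So for $\rho\le r/C$ the set $Z(u)\cap B'_\rho(y)$ lies between two parallel half-spaces whose boundaries are within $C(\rho/r)^\alpha\rho$ of $y$. As this holds for all $y$ as above, $Z(u)$ is a $C^{1,\alpha}$ subgraph near $x$, with the stated bounds.

(v) Let $x_j\in\Sigma(u)$ and $r_j\to0$, and let $u_{x_j,r_j}\to w$ as in (ii). By (iii), every limit point of the rescaled sets $\Sigma(u)$ lies in $F(w)$. By (F1) and (iv), it lies in $\Sigma(w)$. This settles the case $n=3$.

For $n\ge4$, let $s>n-4$. A compact part of $\Sigma(w)$ is covered by finitely many open balls for which the sum of the $s$-th powers of the radii is as small as we wish. These balls eventually cover the corresponding parts of the rescaled sets $\Sigma(u)$. Arguing by contradiction, we find $r_1>0$ with the following property. For $x\in\Sigma(u)$ and $r\le r_1$, the set $\Sigma(u)\cap B_r(x)$ is covered by balls centred on $\Sigma(u)$ whose radii satisfy $\sum r_i^s\le r^s/2$. By iteration, $\Sigma(u)$ has zero $s$-dimensional measure.
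\end{proof}

Theorem \ref{thmA} follows from (i) and (v) on covering $\partial M$ by finitely many charts. From now on we identify an optimal window in $M$ with the closed set $Z(u)$.

\section{Small optimal windows}\label{small}

In this section $n\ge3$. We first expand the eigenvalue for windows that are close to a disc, and then show that optimal windows are of this kind.

\begin{lemma}\label{expansion}
Let $p=p_\eps\in\partial M$, and let $E=E_\eps$ be compact sets with $(1-o(1))\D\subset E\subset(1+o(1))\D$ as $\eps\to0$. Then $\Gamma=\exp_p(\eps E)$ satisfies
\[
\lambda(\Gamma)=\frac{e^{\phi(p)}\eps^{n-2}}{\mu_\phi(M)}\bigl(\Cp(E)-b_n\HH(p)\,\omega_\eps+o(\omega_\eps)\bigr).
\]
\end{lemma}

\begin{proof}
If $E'\subset E$, then $V_{E'}\le V_E$ and $\|\nabla(V_E-V_{E'})\|_{L^2}^2=\Cp(E)-\Cp(E')$. Comparison with discs therefore gives
\begin{equation}\label{VE}
\|\nabla(V_E-V)\|_{L^2}\to0,\qquad|\nabla(V_E-V)|\le o(1)|X|^{1-n}\quad\text{for }|X|\ge3.
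\end{equation}
Let $f(X)=V_E(X/\eps)$. Take a fixed cutoff function $\chi$, supported in a coordinate ball $B_\rho$ and equal to $1$ near $0$. Then $w=1-\chi f\in H^1_\Gamma$. The quantity
\[
\eta^2=\int_{B^+_\rho}\bigl(|X|^2|\nabla f|^2+f^2\bigr)
\]
has order $\eps^2$ for $n=3$, $\eps^4\log(1/\eps)$ for $n=4$, and $\eps^n$ for $n\ge5$. In each case $\eta^2=o(\eps^{n-2}\omega_\eps)$.

For $z\in H^1_\Gamma$ we have $\int\nabla f\cdot\nabla(\chi z)=0$. By \eqref{Aexp}, it follows that $|a(w,z)|\le C\eta\|z\|_{H^1}$. Now let $z$ be the component of $w$ orthogonal to the principal eigenfunction of $\Gamma$. The second eigenvalue of \eqref{evp} is at least the second Neumann eigenvalue. Hence $c\|z\|^2_{H^1}\le a(z,z)=a(w,z)$, so $\|z\|_{H^1}\le C\eta$. Since $\int w^2d\mu_\phi=\mu_\phi(M)+O(\eps^{n-2})$, we obtain
\[
\lambda(\Gamma)=\frac{a(w,w)+O(\eta^2)}{\mu_\phi(M)+O(\eps^{n-2})} .
\]
Note that $\eps^{n-2}=o(\omega_\eps)$. By \eqref{Aexp} and \eqref{VE},
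\[
e^{-\phi(p)}\eps^{2-n}a(w,w)=\Cp(E)+\eps\int_{B^+_{\rho/\eps}}A_1\nabla V\cdot\nabla V+o(\omega_\eps).
\]
As $V$ is radial in $x$, the last integral equals
\[
-\bigl((n-1)H+\partial_\nu\phi\bigr)\int_{B^+_{\rho/\eps}}t|\nabla V|^2+2H\int_{B^+_{\rho/\eps}}t|\nabla_xV|^2 .
\]
For $n\ge4$ these two integrals tend to $b_n$ and $b_n/2$. Indeed, Plancherel's theorem gives $\int|\nabla_xV|^2dx=\int|\partial_tV|^2dx$ for each $t>0$. For $n=3$ we have $V=\frac2\pi|X|^{-1}+O(|X|^{-3})$, with the corresponding expansion of the gradient. The integrals are then $\frac4\pi\log\frac1\eps+O(1)$ and $\frac2\pi\log\frac1\eps+O(1)$. The lemma follows in both cases.
\end{proof}

Let $\eps_j\to0$, and let $\Gamma_j$ be optimal of area $|\D|\eps_j^{n-1}$. Normalize its eigenfunction $u_j$ to have $\mu_\phi$-mean $1$, and put $v_j=1-u_j$. We write $M_j=(M,\eps_j^{-2}g)$, so that $\Gamma_j$ has area $|\D|$ in $\partial M_j$. The next proof is a concentration-compactness argument in the sense of Lions \cite{Lions}.

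\begin{lemma}\label{conc}
Along a subsequence there are $p_j\in\partial M$ such that, in boundary normal coordinates of $M_j$ at $p_j$, we have $v_j\to V$ in $H^1(B_R^+)$ and $1_{\Gamma_j}\to1_\D$ in $L^1(B_R')$ for every $R$. Moreover, $\lim_{R\to\infty}\limsup_j\int_{M_j\setminus B_R^+}|\nabla v_j|^2=0$.
\end{lemma}

\begin{proof}
Put $\kappa(\eps)=\mu_\phi(M)\eps^{2-n}\lambda_*(|\D|\eps^{n-1})$, $\kappa=\liminf_{\eps\to0}\kappa(\eps)$ and $\kappa_0=c_ne^{\phi_0}$. Lemma \ref{expansion}, applied to geodesic discs, gives $\limsup\kappa(\eps)\le\kappa_0$. By Poincar\'e's inequality, $v_j\to0$ in $L^2(M)$, and the weighted Dirichlet integral of $v_j$ on $M_j$ is $\kappa(\eps_j)+o(1)$. By Sobolev's inequality, which is scale invariant, $v_j$ is bounded in $L^{2^*}(M_j)$.

The function $z_j=(2v_j-1)_+$ equals $1$ on $\Gamma_j$, and $z_j^2\le C|v_j|^{2^*}$. So it is bounded in $H^1(M_j)$. Cover $\partial M_j$ by unit half-balls $B^i$ with bounded overlap. The trace inequality gives $|\Gamma_j\cap B^i|^\gamma\le C\|z_j\|^2_{H^1(B^i)}$. Summing, we get $|\D|\le C\max_i|\Gamma_j\cap B^i|^{1-\gamma}$. Let $p_j$ be the centre of a half-ball at which the maximum is attained.

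Along a subsequence, $p_j\to p$, $\kappa(\eps_j)\to\kappa'$, and $v_j\to v\in\dot H^1$ weakly in each $H^1(B_R^+)$. We may also assume that $\theta=|\D|^{-1}\lim_{R\to\infty}\lim_j|\Gamma_j\cap B'_R|$ exists. Then $0<\theta\le1$. The traces converge in $L^2_{loc}$, so
\begin{equation}\label{incl}
|\Gamma_j\cap B'_R\setminus\{v=1\}|\to0 .
\end{equation}
In particular, $v=1$ on a set of measure at least $\theta|\D|$.

Let $\zeta$ vanish on $B_R^+$ and equal $1$ outside $B^+_{2R}$, with $0\le\zeta\le1$ and $|\nabla\zeta|\le C/R$. The function $1-\zeta v_j$ tends to $1$ in $L^2(M)$. It vanishes on a subset of $\partial M_j$ of area at least $(1-\theta)|\D|-o(1)$. By the definition of $\kappa$, its weighted Dirichlet integral on $M_j$ is at least $\kappa(1-\theta)^\gamma-o(1)$. Also,
\[
\limsup_j\int|\nabla\zeta|^2v_j^2\le C\|v\|^2_{L^{2^*}(|X|>R)}\to0\qquad(R\to\infty).
\]
Adding the contributions of $B^+_R$ and its complement, and using Lemma \ref{iso}, we get
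\begin{equation}\label{split}
\kappa'\ge e^{\phi(p)}\int|\nabla v|^2+\kappa(1-\theta)^\gamma\ge\kappa_0\theta^\gamma+\kappa(1-\theta)^\gamma .
\end{equation}
Apply this first to a sequence with $\kappa'=\kappa$. It shows that $\kappa>0$. Since $\kappa\le\kappa_0$ and $\gamma<1$, it then forces $\theta=1$ and $\kappa=\kappa_0$.

Consequently, for every sequence, $\kappa'=\kappa_0$, $\theta=1$, and equality holds throughout \eqref{split}. By Lemma \ref{iso}, $v$ is a translate of $V$, and we move $p_j$ so that $v=V$. No energy is lost in the limit, which gives both statements about $v_j$. The convergence of the windows follows from \eqref{incl} and $\theta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
It suffices to prove the assertions along a subsequence of any given sequence of optimal windows. We take the subsequence of Lemma \ref{conc}.

\emph{Step 1: uniform estimates.} We apply Section \ref{fb} on $M_j$, where the eigenvalue tends to zero. Choose $Y_1,Y_2$ with disjoint compact supports, independent of $j$ in our coordinates, such that $\int_\D\mathrm{div}_{\R^{n-1}}Y_i=1$. Then $m'(Y_i)\to1$. Hence \eqref{pen} holds in half-balls of a fixed radius about all points of $\partial M_j$, with a fixed $C$.

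To find the multiplier $\Lambda_j$, use \eqref{mult} with a compactly supported field that equals the dilation field $X$ on $B_2$. By Lemma \ref{conc}, $m'(Y)\to(n-1)|\D|$. Since $V$ solves the Neumann problem away from $\D$, we also have $\Q'(Y)\to(n-2)c_ne^{\phi_0}$. So $\Lambda_j$ has a positive finite limit. The $L^{2^*}$ bound on $v_j$ and Moser's estimate bound $u_j$ uniformly. Therefore, in charts of a fixed size about all points of $\partial M_j$, the $u_j$ belong to a single class $\mathcal A(K)$.

\emph{Step 2: the shape.} By Proposition \ref{reg}(i), $u_j\to1-V$ locally uniformly, up to the boundary. No sequence $y_j\in\Gamma_j$ can escape to infinity. Indeed, the Dirichlet integral of $v_j$ would tend to zero on every half-ball of fixed radius about $y_j$. By equicontinuity, $v_j$ would tend to $1$ on each of them, contrary to the $L^{2^*}$ bound. Since $V<1$ outside $\D$, we get $\Gamma_j\subset(1+o(1))\D$. Near a compact subset of the interior of $\D$ we have $1-V\le Ct$, so Proposition \ref{reg}(iii) gives $\Gamma_j\supset(1-o(1))\D$.

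Let $x_j\in F(u_j)$ tend to $e\in\partial\D$. By \eqref{rim}, $\lim_{r\to0}\lim_j(u_j)_{x_j,r}=c'U_e$ for some $c'>0$. By a diagonal argument and Proposition \ref{reg}(ii), this function is a minimizer of $\E$. So $c'=1$ by (F1). Thus, for one fixed small $r$ and all large $j$, Proposition \ref{reg}(iv) applies at every point of $F(u_j)$. The sets $\Gamma_j$ are therefore $C^{1,\alpha}$ domains with uniform bounds, and they converge to $\D$. By interpolation they are bounded by radial graphs $1+\psi_j$, with $\psi_j\to0$ in $C^{1,\alpha/2}$.

\emph{Step 3: the location and the eigenvalue.} Returning to $M$, write $\Gamma_j=\exp_{p_j}(\eps_jE_j)$. The area element in geodesic coordinates is $1+O(|x|^2)$, so $|E_j|=|\D|+O(\eps_j^2)$. By Lemma \ref{iso}, $\Cp(E_j)\ge c_n-C\eps_j^2$. Apply Lemma \ref{expansion} to $\Gamma_j$, and to a geodesic disc of the same area centred in $\mathcal M$. This gives
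\[
e^{\phi(p_j)}\bigl(c_n-b_n\HH(p_j)\omega_{\eps_j}\bigr)-o(\omega_{\eps_j})\le\kappa(\eps_j)\le e^{\phi_0}\bigl(c_n-b_n\HH_0\,\omega_{\eps_j}\bigr)+o(\omega_{\eps_j}).
\]
Since $\phi(p_j)\ge\phi_0$, it follows that $\phi(p_j)\to\phi_0$ and $\liminf\HH(p_j)\ge\HH_0$. Hence $\dist(p_j,\mathcal M)\to0$ and $\HH(p_j)\to\HH_0$. The same two inequalities now give \eqref{main}.
\end{proof}

\section{Disconnected optimal windows in a convex domain}\label{convex}

The construction rests on a balance. Let the window be the base of a long rectangle. Opening a gap of length $2t$ in its middle lowers the eigenvalue by an amount of order $t^2$. Extending it by $t$ around each corner restores its length, and raises the eigenvalue by the same amount to leading order. We tip this balance by making the corners slightly acute. The opposite end then becomes narrower and would attract the window, which we prevent by closing that end with a shallow roof.

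\subsection{The pentagon}
Fix a small $\beta>0$ and let $L\to\infty$. Put
\[
\delta=\frac{\beta^2}{200},\qquad\zeta=\frac{\delta}{L^2},\qquad R=e^L,\qquad
\Psi'(w)=(1-w^2)^{-\frac12-\zeta}\Bigl(1-\frac{w^2}{R^2}\Bigr)^{-\frac{1-\beta}2+\zeta}.
\]
The Schwarz--Christoffel map $\Psi$ sends the upper half-plane $\C_+$ onto a bounded convex pentagon $\Omega$. Its vertices are the images of $\pm1$, $\pm R$ and $\infty$, and the exterior angle at the last one is $\pi\beta$.

We identify windows with subsets of $\R\cup\{\infty\}$. The length element is $|\Psi'|\,dx$, and the Rayleigh quotient is $\int|\nabla u|^2/\int u^2\rho$ with $\rho=|\Psi'|^2$. We extend $u$ and $\rho$ evenly to $\C$. The prescribed length is that of the base $I_0=[-1,1]$, namely
\[
m=\int_{-1}^1|\Psi'|\,dx=\pi+o(1).
\]

We use standard logarithmic potential theory \cite{ST}. We write $\I(\sigma)=\iint\log\frac1{|z-w|}\,d\sigma\,d\sigma$. For a compact set $K$, let $\nu_K$ be its equilibrium measure and $\cp K=e^{-\I(\nu_K)}$ its capacity. The capacity of an interval is a quarter of its Euclidean length. If $\sigma$ has total mass zero, then
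\begin{equation}\label{dual}
\Bigl|\int u\,d\sigma\Bigr|^2\le\frac{\I(\sigma)}{2\pi}\int_\C|\nabla u|^2 .
\end{equation}

The reflection $w\mapsto R/\bar w$ exchanges the two ends of $\Omega$. As $L\to\infty$, the length element tends to $g_0$, and the reflected length element tends to $g_\beta$, where
\[
g_\beta(w)=|w|^{-\beta}|1-w^2|^{-(1-\beta)/2}.
\]
We measure the area of an end by
\[
M_\beta=\lim_{r\to\infty}\Bigl(\frac1\pi\int_{\C_+\cap\{|w|<r\}}g_\beta^2-\log r\Bigr).
\]

\begin{lemma}\label{roof}
We have $M_0=\log2$ and $M_\beta\ge\log2+\beta^2$. If $\beta$ is small, then $\int_Jg_\beta\,dx\le\pi-\beta^2$ for every interval $J$ of Euclidean length $2-\beta^2$.
\end{lemma}

\begin{proof}
The Schwarz--Christoffel map with length element $g_\beta$ has as its image a half-strip of width $\pi$, closed by an isosceles triangle with base angles $\pi\beta/2$. Let $\psi_0$ be the digamma function and $z=(1+\beta)/2$. Then
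\[
M_\beta=\int_1^\infty\Bigl(g_\beta-\frac1x\Bigr)dx+\frac\pi4\tan\frac{\pi\beta}2=\frac{\psi_0(1)-\psi_0(z)}2+\frac{\psi_0(z)-\psi_0(1-z)}4 .
\]
Hence $M_0=\log2$, and
\[
M_\beta-M_0=\frac14\sum_{k\ge0}\Bigl(\frac1{k+z}+\frac1{k+1-z}-\frac2{k+1/2}\Bigr)\ge\frac1{1-\beta^2}-1\ge\beta^2 .
\]

The roof has length $\int_{-1}^1g_\beta=\pi/\cos(\pi\beta/2)$. This is at most $\pi+4\beta^2$ for small $\beta$, since $\pi^3<32$. By symmetry we may assume that $J\subset[-1+a+\beta^2/2,\,1+a]$ for some $a\ge0$. Then
\[
\int_{-1}^1g_\beta-\int_Jg_\beta\ge\int_0^a\bigl(g_\beta(-1+s)-g_\beta(1+s)\bigr)ds+\int_a^{a+\beta^2/2}g_\beta(-1+s)\,ds .
\]
Both integrands are positive. Fix $a_0>0$ such that $g_\beta(-1+s)\ge10$ for $0<s\le2a_0$ and all small $\beta$. If $a\le a_0$, the second integral is at least $5\beta^2$. If $a>a_0$, the first one exceeds a positive constant independent of small $\beta$, and hence exceeds $5\beta^2$.
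\end{proof}

\subsection{Arcs far from the base}

\begin{lemma}\label{far}
There is $S>2$ such that, for large $L$, every arc $I\not\subset[-S,S]$ of length $m$ satisfies $\lambda(I)>\lambda(I_0)$. Moreover, $\lambda(I_0)\le CL^{-2}$.
\end{lemma}

\begin{proof}
Write $w=e^{y+i\theta}$ with $0<\theta<\pi$, and let $\bar u(y)$ be the mean of $u$ in $\theta$. We normalize $\int_{\C_+}|\nabla u|^2=\pi$, so that $\int\bar u'^2dy\le1$. Put $\ell=L+M_0+M_\beta$. We first show that, if $|\bar u|\le2\sqrt L$ on $[0,L]$, then
\begin{equation}\label{string}
\Bigl|\frac1\pi\int_{\C_+}u^2\rho-T(u)\Bigr|\le16\delta L+o(L),\qquad T(u)=\int_{-M_0}^{L+M_\beta}\bar u^2dy .
\end{equation}

In the strip the density is $|w|^2\rho=e^{-4\zeta y}1_{[0,L]}(y)+\rho_1$. By the formula for $\Psi'$, the $L^{3/2}$ norm of $\rho_1$ on the cell $j\le y\le j+1$ is at most $C(e^{-|j|}+e^{-|j-L|})$. Its integrals over $y<L/2$ and $y>L/2$ tend to $\pi M_0$ and $\pi M_\beta$. On the same cell, $\|u-\bar u(0)\|_{L^6}\le C(1+|j|)^{1/2}$, and there is a similar bound at the other end. Hence
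\[
\frac1\pi\int_{\C_+}u^2\rho=\int_0^Le^{-4\zeta y}\bar u^2dy+M_0\bar u(0)^2+M_\beta\bar u(L)^2+o(L).
\]
Here $0\le1-e^{-4\zeta y}\le4\delta/L$. The two end terms equal the integrals of $\bar u^2$ over $[-M_0,0]$ and $[L,L+M_\beta]$, up to $O(\sqrt L)$. This proves \eqref{string}.

\emph{The base.} Let $G=\log|w+\sqrt{w^2-1}|\ge0$. It vanishes on $I_0$, and $G=y+M_0+O(e^{-y})$ for $y\ge-M_0$. The function
\[
u=\frac{2\sqrt{2\ell}}\pi\sin\frac{\pi\min(G,\ell)}{2\ell}
\]
is normalized as above, and $T(u)=4\ell^2/\pi^2+O(1)$. By \eqref{string},
\begin{equation}\label{base}
1/\lambda(I_0)\ge4\ell^2/\pi^2-16\delta L-o(L).
\end{equation}
Now let $u$ be the normalized eigenfunction of $I$. We shall show that $\bar u$ is bounded independently of $L$ at some point of $[0,L]$, so that \eqref{string} applies, and that
\begin{equation}\label{T}
T(u)\le4(\ell-\beta^2/4)^2/\pi^2+O(1).
\end{equation}
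Since $32\delta<2\beta^2/\pi^2$, the lemma follows from \eqref{string}--\eqref{T}.

\emph{Arcs containing a point with $S\le|x|\le R/S$.} Let $y_1=\log|x|$, and assume $\log S\ge2$. For $1\le y\le L-1$ the length element lies between $\frac12dy$ and $2\,dy$. So $I$ contains a boundary segment of $y$-length $1/2$ that ends at $y_1$. Let $\pi e_1$ be the Dirichlet integral of $u$ over $|y-y_1|<1$. By Poincar\'e's inequality, $\bar u^2\le C_1e_1$ on this interval, with an absolute constant $C_1$.

Continue the restriction of $\bar u$ to $[y_1+1,L+M_\beta]$ linearly to the left, so that it reaches zero after a distance $2C_1$. This adds at most $e_1/2$ to its energy. Continue the restriction to $[-M_0,y_1-1]$ to the right in the same way. We obtain two functions of total energy at most $1$. Each vanishes at one end of an interval of length at most $\ell-\log S+2C_1$. On an interval of length $l$, such a function satisfies $\int f^2\le(4l^2/\pi^2)\int f'^2$. Fixing $\log S=2C_1+2$, we get \eqref{T}.

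\emph{Arcs contained in $\{|x|\ge R/S\}\cup\{\infty\}$.} After the reflection $y\mapsto L-y$, the arc is an interval $J\subset[-S,S]$ with $\int_Jg_\beta=\pi+o(1)$, and $T(u)$ is an integral over $[-M_\beta,L+M_0]$. By Lemma \ref{roof}, $J$ has Euclidean length greater than $2-\beta^2$. Therefore
\[
y_*:=\log\cp J\ge-\log2-\tfrac34\beta^2\ge-M_\beta+\beta^2/4 .
\]
Let $\sigma_y$ be the uniform probability measure on $|w|=e^y$. Then $\bar u(y)=\int u\,d(\sigma_y-\nu_J)$. For $y,y'\ge\log S$, the mutual energy of $\sigma_y-\nu_J$ and $\sigma_{y'}-\nu_J$ is $\min(y,y')-y_*$. So \eqref{dual} gives $\bar u(\log S)=O(1)$. For $f$ supported in $[\log S,L+M_0]$, it also gives
\[
\Bigl|\int\bar uf\Bigr|^2\le\iint\bigl(\min(y,y')-y_*\bigr)f(y)f(y')\,dy\,dy'\le\frac4{\pi^2}(L+M_0-y_*)^2\int f^2 .
\]
In the last step we used that the kernel is the Green function of $-d^2/dy^2$ with a Dirichlet condition at $y_*$ and a Neumann condition at $L+M_0$. Since $L+M_0-y_*\le\ell-\beta^2/4$, we get \eqref{T} again. These two cases cover all arcs not contained in $[-S,S]$.
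\end{proof}

\subsection{Arcs near the base}
From now on, constants may depend on $\beta$ and $S$ but not on $L$. Put $t=1/L$ and $B=\cosh t$, and define $A>0$ by $\int_0^A|\Psi'|=\int_1^B|\Psi'|$. The window
\[
\Gamma=[-B,-A]\cup[A,B]
\]
has length $m$. With the substitution $x=\cosh s$, the definition of $A$ becomes
\[
A\bigl(1+O(A^2)\bigr)=\bigl(1+O(R^{-2})\bigr)\int_0^t(\sinh s)^{-2\zeta}ds=t\bigl(1+2\zeta\log L+O(L^{-2})\bigr).
\]
As $\Gamma$ is the preimage of $[A^2,B^2]$ under $z^2$, we have $\cp\Gamma=\frac12\sqrt{B^2-A^2}$. Consequently
\begin{equation}\label{gain}
\log(2\cp\Gamma)=-2\delta L^{-4}\log L+O(L^{-4}).
\end{equation}
The factor $\log L$ comes from the acute corners, and it will dominate all the errors.

\begin{lemma}\label{near}
For large $L$, every arc $I\subset[-S,S]$ of length $m$ with $\lambda(I)\le\lambda(I_0)$ satisfies $\lambda(\Gamma)<\lambda(I)$.
\end{lemma}

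\begin{proof}
\emph{Step 1: the capacity of $I$.} By symmetry, assume that $I=[-1+a,1+a']$ with $a,a'\ge0$. Then
\[
\int_0^a|\Psi'(-1+s)|\,ds=\int_0^{a'}|\Psi'(1+s)|\,ds .
\]
For $0<s\le S+1$ and large $L$, the function $|\Psi'(1+s)|$ is decreasing, and
\[
\frac{|\Psi'(-1+s)|}{|\Psi'(1+s)|}\ge\Bigl(\frac{2+s}{|2-s|}\Bigr)^{1/2}\bigl(1-CsR^{-2}\bigr)\ge1+cs .
\]
It follows that $a'-a\ge ca^2/2$. Since $a'$ is bounded, this implies $a'-a\ge ca'^2$ with a smaller $c$. Thus
\begin{equation}\label{loss}
\log(2\cp I)=\log\bigl(1+(a'-a)/2\bigr)\ge ca'^2 .
\end{equation}

\emph{Step 2: reduction to an equilibrium problem.} Let $\lambda=\lambda(I)\le CL^{-2}$. Normalize its eigenfunction $u$ so that $u\rho$ is the density of a probability measure $\mu$ on $\C$. Let $G_K$ be the Green function of $-\Delta$ in the complement of $K$ in the Riemann sphere. Then $u=\lambda\int G_I(\cdot,w)\,d\mu(w)$. The number $1/\lambda(K)$ is the norm of the Green operator on $L^2(\rho)$. Using $u$ as a test function, we see that it suffices to prove
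\[
\iint G_\Gamma\,d\mu\,d\mu>\iint G_I\,d\mu\,d\mu .
\]
By balayage, $2\pi\iint G_K\,d\mu\,d\mu$ is the minimum of $\I(\mu-\nu)$ over probability measures $\nu$ on $K$. So we must show that $W(\Gamma)>W(I)$, where
\[
W(K)=\min_\nu\Bigl(\I(\nu)+2\int Q\,d\nu\Bigr),\qquad Q(z)=\int\log|z-w|\,d\mu(w).
\]

\emph{Step 3: the field $Q$ is nearly constant.} We claim that $Q=Q_1+Q_2$, where
\begin{equation}\label{field}
\|\nabla Q_1\|_{C^{0,\alpha}}\le C\lambda,\qquad|Q_2|\le C\lambda a\qquad\text{on }\{|z|\le3S/2\},
\end{equation}
for a fixed $\alpha\in(0,1)$.

The interval $I\subset[-S,S]$ has Euclidean length at least $2$, so
\[
0\le G_I(z,w)\le C\log\bigl(2+\min(|z|,|w|)\bigr)+C\log^+\frac1{|z-w|}.
\]
Together with the cell bounds on the density in the proof of Lemma \ref{far}, this gives $\sup_z\int_{|w|>2S}G_I(z,w)|w|^{-1}\rho(w)\le C$. By the integral equation for $u$ and Fubini's theorem,
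\begin{equation}\label{tail}
\int_{|w|>2S}|w|^{-1}d\mu\le C\lambda .
\end{equation}
The integral equation and Minkowski's inequality also give $\|u\|_{L^{12}(|z|<4S)}\le C\lambda$. Hence $u\rho$ has $L^{4/3}$ norm at most $C\lambda$ on this disc. The boundary H\"older estimate for Poisson's equation outside a segment now yields
\[
u(z)\le C\lambda\dist(z,I)^\vartheta\qquad\text{for }|z|\le2S,
\]
with a fixed $\vartheta\in(0,1)$.

Let $d(z)=\min|z\pm1|$. On $\{|z|\le2S\}$ we have $\dist(z,I)\le d+a$ and $\rho\le Cd^{-1-2\zeta}$. Let $Q_2$ be the potential of the part of $\mu$ in $\{|z|\le2S,\ d<a\}$. For large $L$,
\[
|Q_2|\le C\lambda a^{1+\vartheta-2\zeta}(1+|\log a|)\le C\lambda a .
\]
On $\{|z|\le2S\}$, the rest of $\mu$ has density at most $C\lambda d^{\vartheta/2-1}$. This function has $L^q$ norm $O(\lambda)$ for some $q>2$. With \eqref{tail}, this proves \eqref{field}.

\emph{Step 4: comparison.} Let $\nu_0$ be the arcsine measure on $I_0$, and put $q_0=\int Q_1d\nu_0$. The measure $\nu_I$ is the image of $\nu_0$ under an affine map that moves points by at most $a'$. Hence
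\begin{equation}\label{WI}
W(I)\le-\log\cp I+2q_0+C\lambda a' .
\end{equation}

For a probability measure $\nu$ of finite energy on $\Gamma$, we have $\I(\nu)=-\log\cp\Gamma+\I(\nu-\nu_\Gamma)$. Applying \eqref{dual} to a cutoff of $Q_1-Q_1(0)$ gives $|\int Q_1d(\nu-\nu_\Gamma)|\le C\lambda\,\I(\nu-\nu_\Gamma)^{1/2}$. Therefore
\begin{equation}\label{WG}
W(\Gamma)\ge-\log\cp\Gamma+2\int Q_1d\nu_\Gamma-C\lambda^2-C\lambda a .
\end{equation}
Put $P(s)=\frac12\bigl(Q_1(\sqrt s)+Q_1(-\sqrt s)\bigr)$. By \eqref{field}, $|P'(s)|\le C\lambda s^{(\alpha-1)/2}$. The measure $\nu_\Gamma$ is even, and its image under $z^2$ is the arcsine measure on $[A^2,B^2]$. Thus
\[
\int Q_1d\nu_\Gamma-q_0=\int\bigl[P\bigl(A^2+(B^2-A^2)x^2\bigr)-P(x^2)\bigr]d\nu_0(x).
\]
The first argument of $P$ exceeds the second by $A^2(1-x^2)+(B^2-1)x^2$, which lies in $[0,Ct^2]$. So the integrand is at most $C\lambda t^2|x|^{\alpha-1}$ in absolute value, and the integral is $O(L^{-4})$.

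Combining \eqref{gain}, \eqref{loss}, \eqref{WI} and \eqref{WG}, we obtain
\[
W(\Gamma)-W(I)\ge ca'^2-\frac{Ca'}{L^2}+\frac{2\delta\log L-C}{L^4}\ge\frac{2\delta\log L-C'}{L^4}.
\]
This is positive for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Fix a large $L$. Lemma \ref{near} with $I=I_0$ gives $\lambda(\Gamma)<\lambda(I_0)$. Any arc $I$ of length $m$ either satisfies $\lambda(I)>\lambda(I_0)$ or, by Lemma \ref{far}, is covered by Lemma \ref{near}. In both cases $\lambda(\Gamma)<\lambda(I)$. This proves the theorem for the pentagon $\Omega$.

Let $\Omega_k$ be convex domains with analytic boundaries of positive curvature, converging to $\Omega$ in the Hausdorff distance. Place the origin inside $\Omega$. By convexity, the radial functions converge uniformly, and their derivatives converge boundedly almost everywhere. Hence the homogeneous radial maps $\Phi_k:\Omega\to\Omega_k$ are uniformly bi-Lipschitz. Their differentials tend to the identity almost everywhere, and their boundary Jacobians tend to $1$ almost everywhere. It follows that $\Gamma_k=\Phi_k(\Gamma)$ satisfies $|\Gamma_k|\to m$ and $\limsup\lambda(\Gamma_k)\le\lambda(\Gamma)$.

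Suppose that, for infinitely many $k$, some arc $I_k\subset\partial\Omega_k$ of length $|\Gamma_k|$ satisfies $\lambda(I_k)\le\lambda(\Gamma_k)$. Along a subsequence, $\Phi_k^{-1}(I_k)$ converges to an arc $I$ of length $m$. The normalized eigenfunctions, pulled back to $\Omega$, converge weakly in $H^1$ to a normalized function that vanishes on $I$. By lower semicontinuity, $\lambda(I)\le\lambda(\Gamma)$, which is a contradiction. So $\Omega_k$ and $\Gamma_k$ have the required property for all large $k$.
\end{proof}

\end{document}
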